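# Split buildings of type $\mathsf F_4$ in buildings of type $\mathsf E_6$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract** De Schepper, Sastry and Van Maldeghem constructed the building of type $\mathsf E_6$ from the split building of type $\mathsf F_4$. They showed that it has a single conjugacy class of symplectic polarities, and that every full embedding of the smaller geometry in the larger one comes from such a polarity. We give a short proof of these three theorems over an arbitrary field. The main point is that an embedded copy of the $\mathsf F_4$-geometry is determined by a pair of opposite symplecta.

## Contents

1. Introduction
2. Preliminaries and main results
3. Outline of the paper
4. Some basic properties of the two geometries
5. The standard symplectic polarity
6. Recovering the building of type $\mathsf E_6$; proof of Theorem 1
7. Proofs of Theorems 3 and 2

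## 1 Introduction

Folding a simply laced Dynkin diagram along a symmetry produces a diagram with a multiple bond. For buildings, the symmetry is realised by an automorphism, and the folded diagram describes its fixed point structure. A familiar instance is a symplectic polarity of $\mathsf{PG}(5,\mathbb K)$, which folds $\mathsf A_5$ to $\mathsf C_3$. The exceptional instance is a symplectic polarity of a building of type $\mathsf E_6$, which folds $\mathsf E_6$ to $\mathsf F_4$. The second contains the first, since it acts as a symplectic polarity on each of its fixed 5-spaces.

De Schepper, Sastry and Van Maldeghem [7] proved three theorems on the exceptional instance: the large building can be described explicitly inside the small one, the polarity is unique up to conjugacy, and every full embedding arises from a polarity. Their proof takes about sixty pages. It builds the elements of the large building type by type and verifies the diagram, and later it constructs the polarity belonging to a given embedding.

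In this paper we avoid both constructions. We start from one polarity, the graph automorphism of the Chevalley group. The explicit description comes from intersecting the quads with the set of absolute points. Given an arbitrary embedding, we conjugate our polarity so that it matches the embedding on two opposite symplecta, and we show that the match spreads to all symplecta. This proves both uniqueness theorems at once. Before that, we must exclude symplecta lying in quads, which is the delicate point in characteristic 2. A dimension count reduces this to two short arguments about reguli.

The existence of the polarity is classical; see [10, §11], and [9] for the general theory of fixed point buildings. The $\mathsf F_4$-geometry is known to be a hyperplane section of the $\mathsf E_6$-geometry [5], and symplectic polarities were characterised by their displacement in [13]. We prove what we need of this directly. Section 3 says which ideas are borrowed.

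## 2 Preliminaries and main results

Our reference for buildings is [1]. Diagrams carry the Bourbaki labelling, so that $\mathsf E_6$ is the path $1,3,4,5,6$ with node $2$ joined to node $4$.

Let $\Delta$ be a building of type $\mathsf E_6$ over a field $\mathbb K$. Its vertices of types $1,\dots,6$ are called *points, 5-spaces, lines, planes, 4-spaces* and *quads*, and each is identified with its set of points. A *polarity* is an automorphism of order 2 inducing the symmetry $(1\,6)(3\,5)$ of the diagram. A point or line is *absolute* if it is incident with its image.

A *symplectic metasymplectic space* $\Gamma$ over $\mathbb K$ is the geometry of a split building of type $\mathsf F_4$. Its *points, lines, planes* and *symplecta* are the vertices of types $4,3,2,1$, and each symplecton is a symplectic polar space of rank 3 over $\mathbb K$. By Tits' classification [12, 6.13 and 10.2], both $\Delta$ and $\Gamma$ are determined up to isomorphism by $\mathbb K$.

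As in [7], a polarity $\theta$ is *symplectic* if its absolute points, absolute lines, fixed planes and fixed 5-spaces are the points, lines, planes and symplecta of a symplectic metasymplectic space. We denote that space by $\Gamma_\theta$. We say that $\Gamma$ is *fully embedded* in $\Delta$ if its points are points of $\Delta$ and each of its lines is, as a point set, a line of $\Delta$. Every $\Gamma_\theta$ is fully embedded, because a point $p$ of an absolute line $L$ satisfies $p\in L\subseteq\theta(L)\subseteq\theta(p)$.

Write $p^\perp$ for the set of points of $\Gamma$ equal or collinear to $p$. Symplectic and opposite pairs of points are recalled in Fact 4.5.

**Definition 2.1** (*The geometry* $\mathfrak E$) For opposite points $x,y$ of $\Gamma$, let $E(x,y)$ be the set of points symplectic to both. The *extended equator geometry* of [7] is
$$\widehat E(x,y)=\bigcup\{E(a,b): a,b\in E(x,y)\text{ opposite}\}.$$
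The points of $\mathfrak E$ are the sets $p^\perp$ and the sets $\widehat E(x,y)$. Whenever two distinct such sets $A,B$ satisfy $|A\cap B|\ge2$, the points of $\mathfrak E$ that contain $A\cap B$ form a line of $\mathfrak E$. We identify each point $p$ of $\Gamma$ with $p^\perp$.

Proposition 6.2 shows that this is the point-line geometry defined in [7]. The following are Theorems 1–3 of that paper.

**Theorem 1** *For every symplectic metasymplectic space $\Gamma$, the geometry $\mathfrak E$ is the point-line geometry of a building of type $\mathsf E_6$. Sending each point $A$ of $\mathfrak E$ to the unique quad containing $\{p^\perp:p\in A\}$ defines a symplectic polarity. Its absolute points, absolute lines, fixed planes and fixed 5-spaces are exactly the points, lines, planes and symplecta of $\Gamma$.*

**Theorem 2** *Every building of type $\mathsf E_6$ has a symplectic polarity, and any two of its symplectic polarities are conjugate.*

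**Theorem 3** *If a symplectic metasymplectic space $\Gamma$ is fully embedded in a building $\Delta$ of type $\mathsf E_6$, then the two are defined over the same field, and $\Gamma=\Gamma_\theta$ for a symplectic polarity $\theta$ of $\Delta$.*

**Notation and Terminology**

- The symbol $\perp$ refers to $\Gamma$. The set of points equal or collinear to $x$ in $\Delta$ is written $x^\sim$.
- A *subspace* is a point set containing every line that it meets twice. It is *singular* if its points are pairwise collinear.
- A *solid* is a projective 3-space, and a *generator* is a maximal singular subspace of a quadric.
- The symbol $\dim$ always denotes vector space dimension.

*Remark 2.2* We take the existence of the Chevalley group of type $\mathsf E_6$ for granted. Thus we prove the three theorems in full, but unlike [7] we do not obtain the building independently of the group.

## 3 Outline of the paper

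Section 4 lists standard incidence properties and compares the two collinearity relations. Section 5 sets up the standard polarity. Theorem 1 is proved in Sect. 6. In Sect. 7 we show that the symplecta of an embedded $\Gamma$ are 5-spaces, and then that two opposite ones determine $\Gamma$.

No result proved in [7] is assumed, but several ideas come from there.

- Lemma 4.10(i) and its proof are those of [7, Lemma 7.12].
- The traces of the quads, and their use to detect adjacency, occur in the proof of [7, Theorem 6.37]. Here they replace the whole construction.
- The passage to reguli and pencils in Sect. 7.1 comes from [7, Sect. 7.1]. Steps 3 and 4 of Proposition 7.2 are variants of Lemmas 7.8 and 7.6 there. Our Step 1 removes the need for their Lemmas 7.5 and 7.7, and we do not pass to a subbuilding of mixed type.

Proposition 5.1 is the usual folding argument. The propagation along opposite pairs in Sect. 7.2 is modelled on Tits' proof of his rigidity theorem [12, 4.1.1].

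## 4 Some basic properties of the two geometries

Facts 4.1–4.8 are standard and can be read off from the diagram or from an apartment. See [11, §3] for $\mathsf E_6$, [4] for $\mathsf F_4$, and [12, 3.28, 3.29] for projections between opposite residues.

### 4.1 Buildings of type $\mathsf E_6$

**Fact 4.1** *Two non-collinear points lie in a unique quad, which contains all points collinear with both. A quad is a subspace isomorphic to the hyperbolic quadric in $\mathsf{PG}(9,\mathbb K)$. One family of its generators consists of 4-spaces, and the other of hyperplanes of 5-spaces, called $4'$-spaces. Two distinct quads meet in a point or in a 4-space.*

**Fact 4.2** *If a point $x$ is not in a quad $Q$, then $x^\sim\cap Q$ is empty or a $4'$-space. If $x$ is not in a 5-space $M$, then $x^\sim\cap M$ is a point or a solid. Two 5-spaces $M,M'$ are opposite if and only if $x^\sim\cap M'$ is a single point for every $x\in M$.*

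**Fact 4.3** *The 4-spaces and 5-spaces are the maximal singular subspaces, and every set of pairwise collinear points lies in one of them. Every solid lies in a unique 4-space. Incidence is inclusion, except that a 5-space is incident with a 4-space when they share a solid, and with a quad when they share a $4'$-space.*

In particular, the points and lines determine the building.

**Fact 4.4** *The 5-spaces, planes, 4-spaces and quads through a line $L$ are the points, lines, planes and solids of a projective space $\mathsf{PG}(4,\mathbb K)$. The planes through $L$ in a solid of $\Delta$ form a full planar pencil of lines there. The planes through $L$ in a quad $Q$ are the points of a Klein quadric, and they correspond to the lines of the solid representing $Q$ by the Klein correspondence.*

### 4.2 Symplectic metasymplectic spaces

**Fact 4.5** *Two distinct points $x,y$ of $\Gamma$ are of exactly one of four kinds: collinear; symplectic (non-collinear, in a common symplecton); special (collinear with a unique common point $x\bowtie y$); or opposite (collinear with no common point).*

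**Fact 4.6** *A point $x$ outside a symplecton $S$ is either close to $S$ or far from $S$.*

- *If it is close, then $x^\perp\cap S$ is a line $L$. The other points of $S$ collinear with all of $L$ are symplectic to $x$, and the remaining points are special to $x$.*
- *If it is far, then a unique point $u\in S$ is symplectic to $x$. The other points of $u^\perp\cap S$ are special to $x$, and the remaining points are opposite $x$.*

**Fact 4.7** *Every line lies in a plane, and every plane lies in at least three symplecta. Two distinct symplecta are disjoint, meet in a point, or meet in a plane. In the last case they are called adjacent, and the adjacency graph is connected. Every point is the intersection of two symplecta. The planes and symplecta through a line are the points and lines of a projective plane.*

**Fact 4.8** *Symplecta $S,S'$ are opposite if and only if every point of $S$ is far from $S'$. In that case, being symplectic is an isomorphism of polar spaces $S\to S'$. Moreover, for each plane $\pi$ of $S$ there is a plane $\pi'$ of $S'$ such that every symplecton through $\pi$ is opposite all but one of the symplecta through $\pi'$.*

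We also need the projective embeddings of a single symplecton. They are given by [12, 8.6]; see also [2, §2] and [6].

**Fact 4.9** *Let a symplectic polar space of rank 3 over $\mathbb K$ be fully embedded in a projective space which it spans. If $\operatorname{char}\mathbb K\ne2$, this is the natural embedding in $\mathsf{PG}(5,\mathbb K)$. If $\operatorname{char}\mathbb K=2$, it is the projection of the quadric*
$$q_0(x,y):=x_1x_2+x_3x_4+x_5x_6+y^2=0,\qquad (x,y)\in\mathbb K^6\oplus\mathbb K^{1/2},$$
*from a $\mathbb K$-subspace of the radical $\mathbb K^{1/2}$. Projection from the whole radical gives the natural embedding.*

### 4.3 Embeddings with flat symplecta

Let $\Gamma$ be fully embedded in $\Delta$. Call a symplecton *flat* if it is the polar space of a symplectic polarity of a 5-space of $\Delta$. Its points are then all the points of that 5-space.

**Lemma 4.10** *Suppose that all symplecta of $\Gamma$ are flat.*

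(i) *Two distinct points of $\Gamma$ are collinear in $\Delta$ if and only if they are collinear or symplectic in $\Gamma$. In particular, the points of $\Gamma$ form a subspace of $\Delta$.*

(ii) *Two symplecta are opposite in $\Gamma$ if and only if they are opposite in $\Delta$. In that case, collinearity in $\Delta$ is an isomorphism between the two polar spaces.*

*Proof* Points in a common symplecton are collinear in $\Delta$. If $x$ is close to $S$, then the points of $S$ collinear or symplectic to $x$ form a solid, and by Fact 4.2 this solid is all of $x^\sim\cap S$. If $x,y$ are special, then $x$ is close to any symplecton through $y$ and $x\bowtie y$. Hence $y\notin x^\sim$.

Now let $x$ be far from $S$, and symplectic to $u\in S$. By what we just proved, $x^\sim$ meets the hyperplane $u^\perp\cap S$ of $S$ only in $u$. So $x^\sim\cap S$ is not a solid, and it equals $\{u\}$. Thus opposite points are not collinear in $\Delta$, which gives (i). We also see that $x$ is far from $S$ exactly when $x^\sim\cap S$ is a single point. So (ii) follows from Facts 4.2 and 4.8. □

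## 5 The standard symplectic polarity

### 5.1 The fixed building

View $\Delta$ as the building of the adjoint Chevalley group $G$ of type $\mathsf E_6$ over $\mathbb K$, with standard chamber $c$, Weyl group $W=\langle s_1,\dots,s_6\rangle$ and Weyl distance $\delta$. Write $i\mapsto i'$ for the symmetry of the diagram. The graph automorphism $x_{\pm\alpha_i}(t)\mapsto x_{\pm\alpha_{i'}}(t)$ of $G$ [3, 12.2.3] induces a polarity $\theta_0$ of $\Delta$. It fixes $c$ and the chamber opposite $c$ in the standard apartment.

Let $J$ range over the orbits $\{2\},\{4\},\{3,5\},\{1,6\}$, and put $r_J=\prod_{i\in J}s_i$. We use Steinberg's theorem [10, §11], in the form given in [8, Theorem 1]. It says that the elements of $W$ fixed by the symmetry form a Coxeter group $W'$ on the generators $r_J$, and that lengths add in $W'$ exactly when they add in $W$. Here $W'$ has type $\mathsf F_4$, with the $r_J$ of types $1,2,3,4$ in the order listed.

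**Proposition 5.1**

(i) *The polarity $\theta_0$ is symplectic, and all symplecta of $\Gamma_{\theta_0}$ are flat.*

(ii) *Every 5-space through a fixed plane is fixed.*

(iii) *Given opposite 5-spaces $M,M'$ and a symplectic polarity $\rho$ of $M$, some conjugate of $\theta_0$ fixes $M$ and $M'$ and induces $\rho$ on $M$.*

*Proof* Let $\mathcal C$ be the set of fixed chambers, and let $Z$ be the centraliser of $\theta_0$ in $G$. On $\mathcal C$, the distance $\delta$ takes its values in $W'$. Let $R$ be the $J$-residue of a fixed chamber, and let $e\in\mathcal C$. The projection $f$ of $e$ onto $R$ is fixed, and distinct fixed chambers of $R$ are at distance $r_J$. The gate property therefore gives
$$\delta(d,e)=r_J\,\delta(f,e),\text{ which is longer than }\delta(f,e),\qquad\text{for all }d\in R\cap\mathcal C,\ d\ne f.\tag{1}$$

Consider the $J$-residue of $c$, and put $X_i=\langle x_{\pm\alpha_i}(t):t\in\mathbb K\rangle$. If $J=\{i\}$, the residue is the orbit $X_ic$ and $X_i\le Z$, so all its chambers are fixed. If $J=\{i,i'\}$, the residue is a product of two panels which $\theta_0$ interchanges. Its fixed chambers are the $g\,\theta_0(g)\,c$ with $g\in X_i$, and $g\,\theta_0(g)\in Z$ since $X_i$ and $X_{i'}$ commute. In both cases there are $|\mathbb K|+1$ fixed chambers, all in the orbit $Zc$.

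For $d\in\mathcal C\setminus\{c\}$, choose $J$ with $r_J\delta(d,c)$ shorter than $\delta(d,c)$. The projection of $c$ onto the $J$-residue of $d$ is then a fixed chamber nearer to $c$. By induction, $Z$ is transitive on $\mathcal C$. So the previous paragraph applies at every fixed chamber, and together with (1) it gives the axioms [1, Definition 5.1] of a thick building $(\mathcal C,\delta)$ of type $\mathsf F_4$.

Every fixed flag lies in a fixed chamber, namely the projection of $c$ onto its residue. Hence the vertices of this building are the fixed flags of the types $J$. They correspond to the fixed 5-spaces, fixed planes, absolute lines and absolute points. The case $J=\{2\}$ above gives (ii).

Let $M_0$ be the 5-space of $c$. The groups $X_1,X_3,X_4,X_5,X_6$ act on $M_0$ as the elementary matrices $1+tE_{k,k+1}$ and $1+tE_{k+1,k}$, for $1\le k\le5$. On these, $\theta_0$ acts as $g\mapsto\Omega\,(g^{\mathsf T})^{-1}\Omega^{-1}$, where $\Omega$ is antidiagonal with entries $1,-1,1,-1,1,-1$. The matrix $\Omega$ is alternating, so $\theta_0$ induces a symplectic polarity on $M_0$. Transitivity of $Z$ now gives (i).

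Finally, $\theta_0$ fixes the 5-space $M_0'$ opposite $M_0$ in the standard apartment, and $G$ is transitive on pairs of opposite 5-spaces. The five groups above and the diagonal automorphisms stabilise $M_0$ and $M_0'$ and induce $\mathsf{PGL}_6(\mathbb K)$ on $M_0$. That group is transitive on the symplectic polarities of $M_0$, which proves (iii). □

### 5.2 The hyperplane of absolute points

From here to the end of Sect. 6, $\theta$ is a conjugate of $\theta_0$, $\Gamma=\Gamma_\theta$, and $H$ is the point set of $\Gamma$. By Lemma 4.10, $H$ is a subspace of $\Delta$.

**Lemma 5.2** *For $p\in H$ we have $\theta(p)\cap H=p^\perp=\theta(p)\cap p^\sim$.*

*Proof* Let $z\in\theta(p)\cap H$ with $z\ne p$. The distinct quads $\theta(p),\theta(z)$ both contain $p$ and $z$, so they meet in a 4-space. Hence $pz$ is a line and lies in $\theta(p)\cap\theta(z)=\theta(pz)$. Thus $z\in p^\perp$.

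An absolute line through $p$ lies in $\theta(p)$, so $p^\perp\subseteq\theta(p)\cap p^\sim$.

To close the cycle of inclusions, take symplecta $S,T$ with $S\cap T=\{p\}$. Then $p^\perp\cap S$ and $p^\perp\cap T$ are generators of the quadric $\theta(p)$ meeting only in $p$, so they span its tangent hyperplane at $p$. A point of $\theta(p)\cap p^\sim$ outside them lies on a projective line meeting both. That line has three points on the quadric, so it is a line of $\Delta$. It has two points in $H$, so it lies in $H$. □

**Lemma 5.3** *Every line of $\Delta$ meets $H$.*

*Proof* We first claim that *a plane or 4-space $U$ containing a point $p\in H$ lies in $\theta(z)$ for some $z\in H$*. Indeed, $\theta(U)$ is a plane or line of the quadric $\theta(p)$, so it contains a point $z\in p^\sim$. Then $z\in H$ by Lemma 5.2, and $U\subseteq\theta(z)$. It follows that every line of $U$ meets $\theta(z)\cap z^\sim\subseteq H$.

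Now let $X$ be any line. Choose a point $x$ of the 4-space $\theta(X)$ and a quad $Q\supseteq\theta(X)$. Since $H$ contains a 5-space, Fact 4.2 gives a point $p\in H\cap x^\sim$. The set $p^\sim\cap Q$ contains a $4'$-space through $x$. Generators of $Q$ from different families are disjoint or share at least a line, so $p^\sim$ contains a line $Y$ of $\theta(X)$. The claim, applied to a plane through $p$ and $Y$, shows that $Y$ meets $H$. Applied to $\theta(X)$, it then gives $z\in H$ with $\theta(X)\subseteq\theta(z)$. This means that $z\in X$. □

## 6 Recovering the building of type $\mathsf E_6$; proof of Theorem 1

### 6.1 The traces of the quads

The *trace* of a quad $Q$ is $Q\cap H$.

**Lemma 6.1** *Every trace contains two points that are not collinear in $\Delta$, and hence determines its quad. The traces are exactly the sets $p^\perp$ and $\widehat E(x,y)$.*

*Proof* In a nondegenerate quadric of rank at least 3, a set meeting every plane contains two non-collinear points. Otherwise it would lie in a generator, and so miss a disjoint generator. By Lemma 5.3, this applies to each trace.

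By Lemma 4.10, points $x,y\in H$ that are not collinear in $\Delta$ are special or opposite. Let $Q$ be the quad containing them. If they are special, then Lemma 5.2 shows that $Q=\theta(x\bowtie y)$, with trace $(x\bowtie y)^\perp$. The same lemma shows that every $p^\perp$ is a trace.

Suppose that $x,y$ are opposite. They lie in no set $p^\perp$, so $Q$ contains no special pair. For any opposite points $a,b$, Fact 4.6 shows that no point collinear with one of them shares a symplecton with the other. Hence, by Lemma 4.10,
$$E(a,b)=H\cap a^\sim\cap b^\sim .$$
Applying Fact 4.1 twice, we get $\widehat E(x,y)\subseteq Q\cap H$.

Conversely, let $z\in Q\cap H$. Every plane of the rank 4 quadric $x^\sim\cap y^\sim$ has a line in $z^\sim$, and that line meets $H$. So $E(x,y)\cap z^\sim$ contains two points $a,b$ that are not collinear in $\Delta$. They are not special, so they are opposite, and $z\in E(a,b)\subseteq\widehat E(x,y)$. □

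### 6.2 The geometry $\mathfrak E$

*Proof of Theorem 1.* Since $\Gamma$ is determined by its field, Proposition 5.1 allows us to assume that $\Gamma=\Gamma_\theta$. By Lemmas 5.2 and 6.1, the map
$$\iota(x)=\theta(x)\cap H$$
is a bijection from the points of $\Delta$ to the points of $\mathfrak E$, and $\iota(p)=p^\perp$ for $p\in H$.

If $x,y$ are not collinear, then $\theta(x)\cap\theta(y)$ is a point, so $|\iota(x)\cap\iota(y)|\le1$. If they span a line $X$, then $\iota(x)\cap\iota(y)=\theta(X)\cap H$, which contains a solid by Lemma 5.3. A quad other than $\theta(x)$ containing this solid meets $\theta(x)$ in a 4-space, which must be $\theta(X)$ by Fact 4.3. Therefore
$$\iota(z)\supseteq\theta(X)\cap H\iff\theta(z)\supseteq\theta(X)\iff z\in X .$$
So $\iota$ is an isomorphism of point-line geometries.

For $A=\iota(x)$, the quad $\theta(x)$ is the only one containing $A$. Hence $\iota(\theta(x))$ is the only quad of $\mathfrak E$ containing $\{p^\perp:p\in A\}$. The map in the theorem is thus $\iota\theta\iota^{-1}$, a symplectic polarity with fixed structure $\iota(\Gamma)$. □

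The next proposition is not needed for the theorems. It identifies $\mathfrak E$ with the geometry of [7, Definition 6.2]. By Lemma 4.10, the *hyperbolic lines* and *hyperbolic solids* of [7] are the lines and solids of $\Delta$ that lie in $H$ and contain no line of $\Gamma$.

**Proposition 6.2** *The lines of $\mathfrak E$ are the lines and hyperbolic lines of $\Gamma$, together with one further line for each hyperbolic solid $U$. That line consists of the unique point $p$ with $U\subseteq p^\perp$ and all extended equator geometries containing $U$.*

*Proof* The line $\iota(X)$ consists of the traces containing $\theta(X)\cap H$, and a line $X\not\subseteq H$ meets $H$ in exactly one point. So it suffices to show that the sets $\theta(X)\cap H$ with $X\not\subseteq H$ are exactly the hyperbolic solids.

Let $X\cap H=\{p\}$. If $\theta(X)$ contained a line $Y$ of $\Gamma$, then $X\subseteq\theta(Y)$. But $\theta(Y)\subseteq\theta(y)\cap y^\sim\subseteq H$ for $y\in Y$, a contradiction. If $\theta(X)\subseteq H$, then this generator of $\theta(p)$ lies in $p^\perp$. It then contains $p$, and with it lines of $\Gamma$, which we have just excluded. So $\theta(X)\cap H$ is a hyperbolic solid.

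Conversely, a hyperbolic solid $U$ lies in a unique 4-space $\theta(X)$. If $X\subseteq H$, then $X$ lies in a symplecton $S=\theta(S)$. This meets $\theta(X)$ in a solid, and hence meets $U$ in at least a plane. Every plane of the 5-space $S$ contains a totally isotropic line, a contradiction. □

## 7 Proofs of Theorems 3 and 2

Now let $\Gamma$ be any symplectic metasymplectic space fully embedded in $\Delta$. A plane of $\Gamma$ is a singular subspace of $\Delta$ and a projective plane, so it is a plane of $\Delta$. Hence $\Gamma$ and $\Delta$ are defined over the same field $\mathbb K$.

### 7.1 The symplecta are 5-spaces

**Lemma 7.1** *Let $S$ be a symplecton that is not flat. Then $\operatorname{char}\mathbb K=2$, and $S$ is the section of a quad $Q\subseteq\mathsf{PG}(9,\mathbb K)$ by a subspace $\langle S\rangle$ with $\dim\langle S\rangle=6+d$, where $d=[\mathbb K:\mathbb K^2]$.*

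*Proof* If the points of $S$ were pairwise collinear in $\Delta$, then $S$ would be flat by Facts 4.3 and 4.9. So take $x,y\in S$ not collinear in $\Delta$, and let $Q$ be the quad containing them. Every line of $S$ through $x$ meets $y^\perp$, so it lies in $Q$. Thus the subspace $Q\cap S$ of $S$ contains $y$ and the maximal proper subspace $x^\perp\cap S$. Hence $S\subseteq Q$.

The span of $S$ is not totally singular, so Fact 4.9 gives $\operatorname{char}\mathbb K=2$. Pull the quadratic form of $Q$ back to a form $q$ on $\mathbb K^6\oplus\mathbb K^{1/2}$. It is nonzero and vanishes wherever $q_0$ does.

We check that $q$ is a multiple of $q_0$. Let $e,f$ be the first two basis vectors, and let $Y$ be their orthogonal complement for $q_0$. It is spanned by $q_0$-singular vectors, so it is also orthogonal to $e$ and $f$ for $q$. For $v\in Y$, evaluating $q$ at the $q_0$-singular vector $v+e+q_0(v)f$ gives $q(v)=q(e+f)\,q_0(v)$. Hence $q=q(e+f)\,q_0$.

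Since $q_0$ is anisotropic on the radical and $q$ vanishes on the kernel of the projection, that kernel is zero. The lemma follows. □

Call a symplecton as in Lemma 7.1 *wide*.

**Proposition 7.2** *Every symplecton of $\Gamma$ is flat.*

*Proof* Suppose that $S$ is wide, with quad $Q$.

*Step 1. Some plane of $\Gamma$ through a line of $S$ is not contained in $Q$.*

Suppose not. Take disjoint planes $\pi_1,\pi_2$ of $S$ and symplecta $T_i\ne S$ through $\pi_i$. Each point of $T_i\setminus\pi_i$ is collinear with a line of $\pi_i$, so $T_i\subseteq Q$. As $Q$ contains no 5-space, both $T_i$ are wide with quad $Q$. They are disjoint: a common point would lie outside $S$ and be collinear with two disjoint lines of $S$, against Fact 4.6. So $\langle T_1\rangle\cap\langle T_2\rangle$ contains no point of $Q$.

If $d\ge2$, then $\dim\langle T_1\rangle\ge8$, so $\langle T_1\rangle$ meets every plane of $T_2$, a contradiction. If $d=1$, then $\mathbb K$ is perfect and $\dim(\langle T_1\rangle\cap\langle T_2\rangle)\ge4$. But over a perfect field of characteristic 2, a quadratic form $q$ in three variables is isotropic. Indeed, its bilinear form has a radical vector $n\neq0$, and $q(v+tn)=q(v)+t^2q(n)$. This is again a contradiction.

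*Step 2. Passage to $\mathsf{PG}(4,\mathbb K)$.*

Fix a line $L$ of $S$ lying in a plane as in Step 1. Let $\Pi$ be the projective plane formed by the planes and symplecta of $\Gamma$ through $L$. By Fact 4.4, the points of $\Pi$ are distinct lines of $\mathsf{PG}(4,\mathbb K)$. We regard each line of $\Pi$ as a set of such lines, its *members*.

A flat symplecton gives a *pencil*. A wide one gives a *wide* line of $\Pi$. This is the section of a Klein quadric by a subspace with $\dim=2+d$, and it contains no two collinear points because symplecta have rank 3. So a wide line consists of pairwise skew lines in a solid, and it contains the regulus through any three of its members. If $d=1$, it is a single regulus. If $d\ge2$, the subspace meets every plane of the Klein quadric, so the members cover the solid. Every line of $\Pi$ lies in the span of any two of its members.

Let $\ell$ be the wide line given by $S$, and let $\Sigma$ be its solid. If a point $b$ of $\Pi$ off $\ell$ were contained in $\Sigma$, then so would be all lines of $\Pi$ through $b$, and hence all points of $\Pi$. This contradicts the choice of $L$. So each point $b\notin\ell$ of $\Pi$ meets $\Sigma$ in a single point $\sigma(b)$.

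Let $m\ne\ell$ be a line of $\Pi$, and let $a$ be the common member of $m$ and $\ell$. There are two possibilities.

- (P) If $m$ is a pencil, then $\sigma$ is constant on $m\setminus\{a\}$. Its value is the vertex of the pencil, which lies on $a$.
- (W) If $m$ is wide, then its solid meets $\Sigma$ in a plane through $a$. The map $\sigma$ sends $m\setminus\{a\}$ injectively into this plane, and no value lies on $a$.

*Step 3. No line of $\Pi$ is a pencil.*

Suppose that $m$ is a pencil, with vertex $v$ on the member $a$ of $\ell$. Let $a'\in\ell\setminus\{a\}$. Each line $m'\ne\ell$ of $\Pi$ through $a'$ has a member $b$ in common with $m$, and $\sigma(b)=v\notin a'$. So $m'$ is wide, and (W) gives
$$\sigma(c)\in\langle a',v\rangle\setminus a'\qquad\text{for all }c\notin\ell\text{ and all }a'\in\ell\setminus\{a\}.\tag{2}$$
Choose a regulus in $\ell$ containing $a$, and let $t$ be its transversal through $v$. For two further members $a_1,a_2$ of this regulus, $t=\langle a_1,v\rangle\cap\langle a_2,v\rangle$. So all values of $\sigma$ lie on $t$. Each point of $t$ other than $v$ lies on a member $a'\ne a$ of $\ell$, and is excluded by (2). Hence $\sigma$ is constant, which contradicts its injectivity on $m'\setminus\{a'\}$.

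*Step 4. The final contradiction.*

All lines of $\Pi$ are now wide, so by (W) no value of $\sigma$ lies on a member of $\ell$. Thus $\ell$ does not cover $\Sigma$. Hence $d=1$, and all lines of $\Pi$ are reguli. Let $\mathcal H\subseteq\Sigma$ be the hyperbolic quadric covered by $\ell$. As the characteristic is 2, its associated polarity is symplectic.

Let $m\ne\ell$ be a line of $\Pi$, meeting $\ell$ in $a$. The plane in (W) contains the member $a$ of the regulus $m$, so it contains a transversal $t_m$ of $m$. Then $\sigma(m\setminus\{a\})=t_m\setminus a$. So $t_m$ meets $\mathcal H$ in exactly one point, which lies on $a$. It is therefore a tangent line, and hence totally isotropic.

Any two values of $\sigma$ lie on such a line $t_m$. So all values of $\sigma$ lie in a totally isotropic subspace of $\Sigma$, which is at most a line. Hence all the lines $t_m$ coincide. This is impossible, since $t_m$ meets only one member of $\ell$, namely the one it shares with $m$, and every member of $\ell$ occurs in this way. □

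### 7.2 Two opposite symplecta determine $\Gamma$

**Proposition 7.3** *Let $S,S'$ be opposite symplecta of $\Gamma$. Let $\theta$ be a conjugate of $\theta_0$ that fixes the 5-spaces $S$ and $S'$ and induces on $S$ the polarity defining this symplecton. Then $\Gamma=\Gamma_\theta$.*

*Proof* Call a symplecton of $\Gamma$ *shared* if it is also a symplecton of $\Gamma_\theta$, with the same lines. Thus $S$ is shared. We make two observations about a symplecton $T$ of $\Gamma$.

(a) *If $T$ is adjacent to a shared symplecton, then $\theta$ fixes the 5-space $T$.* Indeed, $T$ contains a fixed plane, and Proposition 5.1(ii) applies.

(b) *If $\theta$ fixes $T$, and $T$ is opposite a shared symplecton $T'$, then $T$ is shared.* Indeed, apply Lemma 4.10(ii) to both $\Gamma$ and $\Gamma_\theta$. Both polar space structures on $T$ are obtained from the one on $T'$ by collinearity in $\Delta$.

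By (b), $S'$ is shared. Now let $T,T'$ be opposite shared symplecta, and let $U$ be a symplecton of $\Gamma$ meeting $T$ in a plane $\pi$. Take $\pi'\subseteq T'$ as in Fact 4.8. Of the at least three symplecta through $\pi'$, one is opposite both $T$ and $U$; call it $U'$. By (a), $\theta$ fixes $U$ and $U'$. By (b), $U'$ is shared, and then so is $U$. Thus $U$ again belongs to an opposite pair of shared symplecta. By connectedness, every symplecton of $\Gamma$ is shared.

Conversely, let $T$ be a symplecton of $\Gamma$, and let $U$ be a symplecton of $\Gamma_\theta$ adjacent to $T$. Choose a line $L$ in $T\cap U$. The projective plane of planes and symplecta through $L$ in $\Gamma$ is a subplane of the corresponding projective plane in $\Gamma_\theta$. It contains all points of the line $T$, so it is the whole plane. Hence $U$ is a symplecton of $\Gamma$. By connectedness, $\Gamma$ and $\Gamma_\theta$ have the same symplecta, and therefore the same points, lines and planes. □

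### 7.3 End of the proofs

*Proof of Theorem 3.* The fields agree, as noted at the start of this section. All symplecta are flat by Proposition 7.2. Two opposite symplecta are opposite 5-spaces by Lemma 4.10. Proposition 5.1(iii) then provides a conjugate $\theta$ of $\theta_0$ satisfying the hypotheses of Proposition 7.3. Hence $\Gamma=\Gamma_\theta$. □

*Proof of Theorem 2.* Existence is Proposition 5.1(i). Let $\theta'$ be any symplectic polarity. Since $\Gamma_{\theta'}$ is fully embedded, the preceding proof gives a conjugate $\theta$ of $\theta_0$ with $\Gamma_{\theta'}=\Gamma_\theta$. Let $H$ be their common point set.

For $p\in H$, the quad $\theta'(p)$ contains every absolute line through $p$. It therefore contains $p^\perp=\theta(p)\cap H$, and $\theta'(p)=\theta(p)$ by Lemma 6.1. So the collineation $\theta\theta'$ fixes $H$ pointwise. By Lemma 6.1 again it fixes every quad, and so it is the identity. Hence $\theta'=\theta$ is conjugate to $\theta_0$. □

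## Index of Symbols

| Symbol | Description |
|---|---|
| $x^\perp$, $x^\sim$ | Points equal or collinear to $x$ in $\Gamma$, and in $\Delta$ |
| $x\bowtie y$ | The point collinear with both points of a special pair |
| $E(x,y)$, $\widehat E(x,y)$ | The equator and extended equator geometries |
| $\mathfrak E$ | The geometry of Definition 2.1 |
| $\theta_0$ | The polarity induced by the graph automorphism |
| $\Gamma_\theta$, $H$ | The fixed geometry of $\theta$, and its point set |
| $d$ | The degree $[\mathbb K:\mathbb K^2]$ (Sect. 7) |
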